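\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\N}{\mathfrak N}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cL}{\mathcal L}

\begin{document}

\title{Sharp growth of the number of conjugacy classes of fully irreducible automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\N_r(L)$ be the number of conjugacy classes of fully irreducible elements of $\Out(F_r)$ with stretch factor at most $e^L$. For every $r\ge3$ we prove that $\log\N_r(L)\sim(r-\frac12)Le^{(r-2)L}$. More precisely, we give an asymptotic formula for $\log \N_r(L)$ with an exponentially small relative error. This sharpens both of the double exponential bounds of Kapovich and Pfaff and answers their questions on the principal and secondary entropy.
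\end{abstract}

\maketitle

\section{Introduction}

An element $\phi\in\Out(F_r)$ is \emph{fully irreducible} if no positive power of it preserves the conjugacy class of a nontrivial proper free factor. Its \emph{stretch factor} $\lambda(\phi)$ is the exponential growth rate of the length of a nonperiodic conjugacy class under iteration. Let $\N_r(L)$ be the number of $\Out(F_r)$-conjugacy classes of fully irreducible $\phi$ with $\log\lambda(\phi)\le L$.

\subsection*{Previous results}
For pseudo-Anosov mapping classes in genus $g$, Eskin and Mirzakhani \cite{EM} proved that the analogous count is asymptotic to $e^{(6g-6)L}/((6g-6)L)$. Hull and Kapovich \cite{HK} counted conjugacy classes of fully irreducibles in word-metric balls, and argued heuristically that $\N_r(L)$ should grow doubly exponentially. Kapovich and Pfaff \cite[Theorem 1.1]{KP} proved this: for $r\ge3$ there are $a,b,c>1$, depending on $r$, such that
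\[
c^{e^L}\le \N_r(L)\le a^{b^L}\qquad\text{for all large }L.
\]
They also report an unpublished argument of Bestvina and Rafi that counts elements rather than conjugacy classes. To our knowledge the bounds of \cite{KP} are the best previously known. They leave open the value of the \emph{principal entropy}
\[
b_r=\exp\Big(\limsup_{L\to\infty}\tfrac1L\log\log\N_r(L)\Big).
\]
Question 6.1 of \cite{KP} asks what $b_r$ is, whether it depends on $r$, whether it equals $e$, and whether the limit exists. It also asks for the \emph{secondary entropy} $\exp(\limsup b_r^{-L}\log\N_r(L))$.

\subsection*{New results}
Let $W$ be the Lambert function, defined for $y>0$ by $W(y)e^{W(y)}=y$.

\begin{mainthm}\label{A}
For every $r\ge3$, as $L\to\infty$,
\[
\log\N_r(L)=e^{(r-2)L}\,W\big(e^{(r-\frac12)L}\big)+O\big(L^2e^{(r-\frac52)L}\big).
\]
In particular,
\[
\log\N_r(L)=e^{(r-2)L}\Big((r-\tfrac12)L-\log L-\log(r-\tfrac12)+o(1)\Big).
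\]
\end{mainthm}

The second formula follows from the first because $W(y)=\log y-\log\log y+o(1)$. Theorem~\ref{A} answers all parts of \cite[Question 6.1]{KP}. The limit exists and $b_r=e^{r-2}$, which equals $e$ only for $r=3$. The secondary entropy is infinite for every $r\ge3$.

The proof also describes a typical conjugacy class. Say that $\phi$ is of \emph{shift type} if $F_r$ has a basis $x_1,\dots,x_r$ such that $\phi[x_i]=[x_{i+1}]$ for $i<r$ and the conjugacy class $\phi[x_r]$ meets $\langle x_1,x_2\rangle$.

\begin{mainthm}\label{B}
Let $r\ge 3$. Among the classes counted by $\N_r(L)$, at most
\[
\exp\big((r-1)Le^{(r-2)L}+O(e^{(r-2)L})\big)
\]
are not of shift type. Hence all but a proportion $\exp\big(-(\frac12-o(1))Le^{(r-2)L}\big)$ of these classes are of shift type, and so act on $H_1(F_r;\mathbb Z)$ with characteristic polynomial $X^r-qX\pm1$ for some $q\in\mathbb Z$.
\end{mainthm}

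\subsection*{Outline}
Suppose $\phi$ is represented by an $n$-Lipschitz map of a graph whose smallest rank-two subgraph $H$ has volume $1$. Full irreducibility bounds the volume of the whole graph by about $n^{r-2}$. It also bounds the growth rate of paths in $H$ by about $W(n^{r-1/2})$. The extreme case is a barbell with loops of lengths about $2n^{-r}$ and $2n^{1-r}$. The product of the two bounds is the main term in Theorem~\ref{A}. For the upper bound we cut a fold sequence for $\phi$ into pieces, only one of which can contribute this much.

For the lower bound we realize the extreme barbell by explicit automorphisms. As in \cite{KP}, they shift a basis and insert a long word in the image of the last generator. We separate their conjugacy classes using repetitions in the attracting lamination, in place of the lone axes used in \cite{KP}.

\section{Conventions and quoted results}

Fix $r\ge3$. All implied constants depend only on $r$. Put $\omega(x)=W(x^{r-1/2})$, so that
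\[
\omega(x)e^{\omega(x)}=x^{r-1/2},\qquad \omega(x)\sim(r-\tfrac12)\log x,\qquad \omega'(x)=O(1/x).
\]

Graphs are finite, and paths are edge paths. We write $|H|$ for the number of edges of a graph $H$, and $|\gamma|$ for the length of a path $\gamma$. A \emph{circle} is an embedded circle. A \emph{core graph} is a connected graph with all valences at least $2$. A core graph of rank $k\ge2$ is a subdivision of a graph with all valences at least $3$. The edges of that graph are the \emph{natural edges}, and there are at most $3k-3$ of them.

A homotopy equivalence $f\colon G\to G$ \emph{represents} $\phi$ if it induces $\phi$ under some identification $\pi_1G\cong F_r$. Thus $f$ determines the conjugacy class of $\phi$. It is a \emph{train track map} if $f^k(E)$ is a nontrivial reduced path for every edge $E$ and every $k\ge1$. In that case $\cL(f)$ denotes the set of subpaths of the paths $f^k(E)$, in either orientation. A \emph{leaf} of $f$ is a bi-infinite path whose finite subpaths all lie in $\cL(f)$.

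Besides Stallings folds \cite{St}, we use the following results.

\begin{itemize}
\item[(F1)] \cite[\S1]{BH} A fully irreducible $\phi$ is represented by a train track map with irreducible transition matrix, on a graph with all valences at least $3$. For any train track representative with irreducible transition matrix, the Perron--Frobenius eigenvalue is $\lambda(\phi)$.
\item[(F2)] \cite[\S1]{BFH} Let $f,f'$ be train track maps with irreducible transition matrices representing a fully irreducible element. Every path in $\cL(f')$ lies in a leaf of $f'$. If $g$ is a homotopy equivalence with $gf'\simeq fg$, then $g$ followed by tightening sends leaves of $f'$ to leaves of $f$. (The attracting lamination does not depend on the representative.)
\item[(F3)] \cite{Se} The polynomial $X^r-X-1$ is irreducible over $\mathbb Q$.
\item[(F4)] \cite{FW} Two periodic sequences with periods $p$ and $q$ that agree in $p+q$ consecutive places are equal.
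\end{itemize}
We also use that a free factor contained in a free factor of the same rank is equal to it.

\section{Small subgraphs and fold sequences}\label{s:folds}

In Sections \ref{s:folds}--\ref{s:upper}, $n$ is an integer that is sufficiently large in terms of $r$, and
\[
M=\sqrt n .
\]
An \emph{admissible graph} is a core graph of rank $r$ with at most $n^{3r+1}$ edges. There are $n^{O(1)}$ admissible graphs up to isomorphism. An \emph{$m$-map} sends vertices to vertices and each edge to a path, possibly trivial, of length at most $m$. We write $nG$ for the graph obtained by subdividing every edge of $G$ into $n$ edges.

For a graph $H$ let $\beta(H)=\sum_C\max(\rk C-1,0)$, where $C$ runs over the components of $H$. This is monotone under inclusion. For a connected graph $G$ of rank $r$ put
\[
v_i(G)=\min\{|H|: H\subset G,\ \beta(H)\ge i\},\qquad 1\le i\le r-1 .
\]
These numbers are at least $2$, depend only on the core of $G$, and satisfy $v_i(nG)=nv_i(G)$. If $G$ is a core graph, then $v_{r-1}(G)=|G|$. The value $v_1(G)$ is attained by a core subgraph of rank two. The definition of $v_2$ gives the following observation.

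\begin{lem}\label{l:obs}
Let $H\subset G$ be a core subgraph of rank two, and let $J\subset G$ be connected with $|H|+|J|<v_2(G)$. Then either $J$ is disjoint from $H$ and has rank at most one, or $H\cup J$ is $H$ with trees attached. \qed
\end{lem}

Call $G$ \emph{thin} if $v_2(G)>Mv_1(G)$. By Lemma~\ref{l:obs}, a thin graph has a unique rank-two core subgraph with $v_1(G)$ edges. We denote it by $H(G)$.

The next lemma is a quantitative form of the familiar argument that a long chain of small subgraphs forces reducibility; compare \cite{Be}.

\begin{lem}\label{l:vol}
If $G$ is a core graph and an $n$-map $f\colon G\to G$ represents a fully irreducible $\phi$, then $|G|\le(n+1)^{r-3}v_2(G)$.
\end{lem}

\begin{proof}
It suffices to show that $v_{i+1}\le(n+1)v_i$ for $1\le i\le r-2$. Let $H$ attain $v_i$. We may assume that all its components have rank at least two. The same then holds for $H'=H\cup f(H)$, and $|H'|\le(n+1)v_i$.

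Suppose that $\beta(H')\le i$. Let $C'$ be a component of $H'$, and let $C_1,\dots,C_k$ be the components of $H$ that it contains, where $k\ge0$. Then $\rk C'\ge\max(2,\sum_j\rk C_j)$. So $\beta(C')>\sum_j\beta(C_j)$ unless $k=1$ and $\rk C'=\rk C_1$. Since $\beta(H')\le\beta(H)$, the inclusion $H\subset H'$ must be a homotopy equivalence.

Therefore $\phi$ sends the fundamental group of each component of $H$ into that of some component, up to conjugacy. It follows that a positive power of $\phi$ preserves the conjugacy class of one of these free factors. Its rank is at most $i+1<r$, a contradiction.
\end{proof}

\begin{lem}\label{l:seq}
Let $\phi$ be fully irreducible with $\lambda(\phi)\le n-1$. There are $T\ge1$, admissible graphs $G_t$, and $1$-maps $G_0\to G_1\to\dots\to G_{3T}$ that are homotopy equivalences, with the following properties.
\begin{enumerate}
\item[(a)] For $0\le t\le2T$ we have $G_t=nG_{t+T}$. The composite $G_t\to G_{t+T}$, followed by the subdivision homeomorphism $G_{t+T}\to G_t$, represents $\phi$.
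\item[(b)] Each $G_t$ carries an $n$-map representing $\phi$.
\item[(c)] $v_1(G_{t+1})\le v_1(G_t)$, and $v_i(G_t)\le2v_i(G_{t+1})$ for $i=1,2$.
\end{enumerate}
\end{lem}

\begin{proof}
Take a train track map $f\colon\Gamma\to\Gamma$ as in (F1), so that $\Gamma$ has at most $3r-3$ edges. Choose positive edge lengths with $\ell(f(E))=\lambda(\phi)\ell(E)$ and $\min_E\ell(E)=n$. Irreducibility of the transition matrix gives $\max_E\ell(E)\le n^{3r-3}$.

Subdivide each edge $E$ into $\lceil\ell(E)\rceil$ edges. This gives a graph $G$ with $|G|\le n^{3r-2}$. In $G$, the path $f(E)$ has length at most
\[
(1+1/n)(n-1)\ell(E)\le n\lceil\ell(E)\rceil .
\]
So after reparametrizing edges, $f$ becomes a $1$-map $nG\to G$.

The edges that this map sends to vertices form a forest. Collapse them one at a time, and then perform Stallings folds until the remaining map is an immersion. All these moves are homotopy equivalences, because $f$ is $\pi_1$-injective. The remaining immersion is a homotopy equivalence to a core graph, hence an isomorphism. We obtain a factorization $nG=Y_0\to Y_1\to\dots\to Y_T=G$.

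The image of a connected subgraph of rank two has rank at least two and no more edges. So $v_1(Y_{j+1})\le v_1(Y_j)$. Conversely, take a subgraph of $Y_{j+1}$, and if the move is a fold, add the folded edge to it. The preimage of the resulting subgraph is homotopy equivalent to it and has at most one more edge. Hence $v_i(Y_j)\le v_i(Y_{j+1})+2\le2v_i(Y_{j+1})$.

Replace each $Y_j$ by its core, composing the maps with the retractions to the cores. They remain $1$-maps. Now concatenate the three sequences $(n^2Y_j)$, $(nY_j)$ and $(Y_j)$. All the graphs have at most $n^3|G|$ edges, and (c) holds. The composites in (a) are, up to homotopy, cyclic permutations of the factorization of $f$, so they represent $\phi$. The subdivision homeomorphism is an $n$-map, and composing it with $G_t\to G_{t+T}$ in either order gives (b).
\end{proof}

\section{Counting paths}

Let $P_G(R)$ be the number of reduced paths in $G$ of length at most $R$, including trivial paths. In this section $0\le R\le n^{3r+1}$.

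\begin{lem}\label{l:crude}
An admissible graph $G$ has at most $n^{O(1)}$ reduced paths of length at most $n^{3r+1}$ whose image has rank at most one. Consequently
\[
\log P_G(R)\le O(\log n)\,\frac{R}{v_1(G)}+O(\log n).
\]
\end{lem}

\begin{proof}
A connected subgraph meets each natural edge in at most two intervals, so there are $n^{O(1)}$ connected subgraphs. In a connected graph of rank at most one, there are at most two reduced paths with given endpoints and given length. This proves the first claim.

A path of length less than $v_1$ has image of rank at most one. Any path of length at most $R$ is a concatenation of at most $1+2R/v_1$ such paths. This proves the second claim.
\end{proof}

For thin graphs we need the sharp coefficient. We begin with a core graph $H$ of rank two. It is a subdivided rose, theta graph or barbell (two disjoint circles joined by an arc, the bar). Use the normalized length $\|\gamma\|=|\gamma|/|H|$. Let $a$ be the normalized length of a shortest circle. For a barbell, let $b\ge a$ be that of the other circle. For $h\ge1$ define
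\[
q(h)=\begin{cases}
4e^{-h(1-a)}\big(1+\frac1{ha}\big)&\text{for a rose or theta graph},\\[4pt]
e^{-2h(1-a-b)}\,\dfrac{2}{e^{ha}-1}\,\dfrac{2}{e^{hb}-1}&\text{for a barbell.}
\end{cases}
\]
For $y>0$ we have $(1-e^{-y})^{-1}\le1+1/y$ and $e^y-1\ge y$. So for a barbell,
\begin{equation}\label{e:q}
q(h)\le4e^{-h(2-a-b)}\Big(1+\frac1{ha}\Big)\Big(1+\frac1{hb}\Big)
\qquad\text{and}\qquad
q(h)\le\frac{4e^{2h(a+b)}}{h^2e^{2h}\,ab}.
\end{equation}

\begin{lem}\label{l:series}
If $q(h)<1$, then $\sum_\gamma e^{-h\|\gamma\|}\le|H|^{O(1)}/(1-q(h))$, where the sum is over all reduced paths in $H$.
\end{lem}

\begin{proof}
Call $e^{-h\|\gamma\|}$ the weight of $\gamma$. In a circle of normalized length $x$, the reduced paths between two given vertices have total weight at most
\[
2/(1-e^{-hx})\le2\big(1+1/(hx)\big)\le4|H|.
\]
Let $E$ be the bar if $H$ is a barbell. Otherwise let $E$ be the natural edge complementary to the chosen shortest circle. By the displayed bound, the reduced paths that cross $E$ completely at most twice have total weight at most $|H|^{O(1)}$.

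In a rose or theta graph, cut a reduced path after each complete crossing of $E$. Every piece other than the first and last is a path in the circle, followed by a crossing of $E$ in one of two directions. Given its initial vertex, the possibilities for such a piece have total weight at most $q(h)$.

In a barbell, orient $E$ from the circle $\alpha$ to the circle $\alpha'$, and cut after each complete positive crossing of $E$. Every piece other than the first and last is $(\alpha')^i\bar E\alpha^jE$ with $i,j\ne0$. These paths have total weight $q(h)$.

In both cases the first and last pieces cross $E$ at most twice. Summing the geometric series proves the lemma.
\end{proof}

\begin{prop}\label{p:sharp}
Let $G$ be a thin admissible graph carrying an $n$-map that represents a fully irreducible $\phi$. Then
\[
\log P_G(R)\le\eta\,\frac{R}{v_1(G)}+O(\log n),\qquad\text{where }\ \eta=\omega(n)+O\Big(\frac{\log n}{M}\Big).
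\]
If $\phi$ is not of shift type, the same holds with $\eta=(r-1)\log n+O(1)$.
\end{prop}

\begin{proof}
Apply the notation above to $H=H(G)$, and use $\|\gamma\|=|\gamma|/v_1(G)$ for all paths in $G$. Put
\[
\varepsilon=1/\log n,\qquad h_0=(r-1)\log n+r+4,\qquad h_1=\omega(n)+1/M .
\]
For large $n$ we have $\log n\le h_0<h_1\le r\log n$. We first prove:
\begin{equation}\label{e:claim}
\text{either } q(h_0)\le\tfrac12,\quad\text{or $\phi$ is of shift type and } q(h_1)\le1-1/M.
\end{equation}

\emph{Case 1: $a\ge\varepsilon n^{1-r}$.} For $x\ge a$ we have $e^{-h_0}(1+1/(h_0x))\le2e^{-r-4}$. Moreover $e^{h_0x}\le e^r$ if $x\le\varepsilon$, and $1+1/(h_0x)\le2$ if $x>\varepsilon$.

For a rose or theta graph we have $a\le2/3$. So $q(h_0)\le8e^{-4}$ if $a\le\varepsilon$, and $q(h_0)\le8e^{-h_0/3}$ if $a>\varepsilon$. For a barbell use the first bound in \eqref{e:q}. It gives $q(h_0)\le16e^{-8}$ if $b\le\varepsilon$. Since $2-a-b\ge1$, it gives $q(h_0)\le16e^{-r-4}$ if $b>\varepsilon$. In every case $q(h_0)\le\frac12$.

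\emph{Case 2: $u:=n^{r-1}a<\varepsilon$.} Let $\alpha_0$ be a loop going once around a shortest circle of $H$. Let $\alpha_i$ be the cyclically reduced loop in $G$ representing $\phi^i[\alpha_0]$. These loops represent primitive elements, and $\|\alpha_{i+1}\|\le n\|\alpha_i\|$.

For $0\le i\le r-1$ we have $\|\alpha_i\|\le u<1$. So the image of $\alpha_i$ has rank one, and $\alpha_i$ goes once around a circle. These $r$ circles are distinct, by full irreducibility. They are disjoint, since two that met would form a connected subgraph of rank at least two and normalized volume at most $2u<1$. As $G$ has rank $r$, they are its only circles. Hence $H$ is a barbell whose circles are $\alpha_0$ and $\alpha_j$, for some $1\le j\le r-1$.

Let $J$ be the image of $\alpha_r$, and put $\tau=\|\alpha_r\|$. By full irreducibility $J$ is not a circle, so it contains at least two circles. Choose two that are closest in $J$, and a shortest arc in $J$ between them. By the definition of $v_1$, this arc has normalized length at least $1-2u$. Each of its edges separates $J$, and so is crossed at least twice by $\alpha_r$. Thus
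\[
\tau\ge2-4u,\qquad a\ge\tau n^{-r},\qquad b\ge\tau n^{j-r}.
\]
The first two inequalities give $nu\ge2-4u$, that is, $u\ge2/(n+4)$. The function $u(2-4u)$ is increasing on $[0,\frac14]$, so $u\tau\ge4n/(n+4)^2$. We conclude that
\begin{equation}\label{e:ab}
ab\ge u\tau\, n^{j+1-2r}\ge\frac{4n^{j-2r}}{(1+4/n)^2}
\qquad\text{and}\qquad ab\ge\tau^2n^{1-2r}.
\end{equation}

Suppose that $ab\ge\frac12n^{2-2r}$. Since $a,b<\varepsilon$, the second bound in \eqref{e:q} gives $q(h_0)=O(h_0^{-2})\le\frac12$.

Suppose instead that $ab<\frac12n^{2-2r}$. Then \eqref{e:ab} forces $j=1$ and $\tau<\sqrt{n/2}<M-1$. By Lemma~\ref{l:obs}, the loop $\alpha_r$ lies in $H$. Extend a maximal tree of $H$ to a maximal tree of $G$, and take a base point in $H$. The tree omits one edge of each circle. It therefore gives a basis with $[x_{i+1}]=[\alpha_i]$ for $0\le i<r$ and $\pi_1H=\langle x_1,x_2\rangle$. So $\phi$ is of shift type.

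Also $a\le b\le na\le n^{2-r}\le1/n$. By \eqref{e:q}, \eqref{e:ab} and the definition of $\omega$,
\[
q(h_1)\le\frac{n^{2r-1}}{h_1^2e^{2h_1}}\Big(1+O\Big(\frac{\log n}n\Big)\Big)
\le e^{-2/M}\Big(1+O\Big(\frac{\log n}n\Big)\Big)\le1-\frac1M .
\]
This proves \eqref{e:claim}.

Let $h$ be $h_0$ or $h_1$, according to which alternative holds. By Lemma~\ref{l:series}, $P_H(m)\le n^{O(1)}e^{hm/v_1}$ for all $m$. It remains to pass from $H$ to $G$.

Put $S=v_2-v_1-1$, so that $S\ge Mv_1/2$. Consider a reduced path in $G$ of length $m\le S$. By Lemma~\ref{l:obs}, either its image has rank at most one, or it consists of an embedded arc, a path in $H$, and another embedded arc. Lemma~\ref{l:crude} then gives $P_G(m)\le n^{O(1)}e^{hm/v_1}$ for $m\le S$. Cut a path of length at most $R$ into at most $1+R/S$ pieces, all but the last of length $S$, and sum over its possible lengths. This yields
\[
\log P_G(R)\le\frac{hR}{v_1}+O(\log n)\Big(1+\frac{R}{Mv_1}\Big),
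\]
which proves both assertions.
\end{proof}

\section{The upper bound}\label{s:upper}

Fix one admissible graph in each isomorphism class. An \emph{arrow} is a pair $G,G'$ of these graphs together with a homotopy class of $1$-maps $G\to G'$. Call the arrow
\begin{itemize}
\item \emph{short} if $|G|\le8M(n+1)^{r-3}\,v_1(G')$;
\item \emph{long} if $G'$ is thin, $G'$ carries an $n$-map representing a fully irreducible element, and
\[
|G|\le\frac{n(n+1)^{r-3}}{1-1/M}\,v_1(G').
\]
\end{itemize}
A $1$-map $G\to G'$ is determined up to homotopy by the tightened images of the natural edges $E$ of $G$. So there are at most $\prod_EP_{G'}(|E|)$ arrows from $G$ to $G'$, where $\sum_E|E|=|G|$. There are $n^{O(1)}$ pairs $G,G'$. Lemma~\ref{l:crude} and Proposition~\ref{p:sharp} therefore give
\begin{align}
\#\{\text{short arrows}\}&\le\exp\big(O(n^{r-5/2}\log n)\big),\label{e:short}\\
\#\{\text{long arrows}\}&\le\exp\big(n^{r-2}\omega(n)+O(n^{r-5/2}\log n)\big).\label{e:long}
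\end{align}

\begin{lem}\label{l:cut}
In the sequence of Lemma~\ref{l:seq} there is $t\le2T$ such that $G_t\to G_{t+T}$ is a composite of at most $1+\log_2n$ short arrows, followed by at most one long arrow.
\end{lem}

\begin{proof}
Write $v_i(t)=v_i(G_t)$, and call $t$ thin if $G_t$ is thin. Thinness is periodic with period $T$.

\emph{Step 1.} Let $t\le 2T$ and $t<s\le t+T$, and suppose that $v_2(j)\le2Mv_1(j)$ for $t\le j<s$. We claim that $G_t\to G_s$ is a composite of at most $1+\log_2n$ short arrows.

Start at $j=t$. Move to the first $j'\in(j,s]$ with $v_1(j')\le v_1(j)/2$, or to $j'=s$ if there is none, and repeat. Since $v_1(s)\ge v_1(t+T)=v_1(t)/n$, there are at most $1+\log_2n$ moves. In each move, $v_1(j')\ge v_1(j'-1)/2\ge v_1(j)/4$. Lemma~\ref{l:vol} gives
\[
|G_j|\le(n+1)^{r-3}v_2(j)\le8M(n+1)^{r-3}v_1(j'),
\]
so each move is a short arrow. If there are no thin times, this proves the lemma.

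\emph{Step 2.} Suppose that there are thin times. Identify the groups $\pi_1G_t$, up to conjugacy, along the sequence. For thin $t$, let $A_t$ be the conjugacy class of the free factor $\pi_1H(G_t)$.

Choose a thin time $t_0\le T$. The subdivision homeomorphism sends $H(G_{t_0+T})$ to $H(G_{t_0})$. So if $A_{t_0}=A_{t_0+T}$, then $\phi$ would preserve the conjugacy class of a free factor of rank two, which is impossible. Hence there are thin times $t<s$ in $[t_0,t_0+T]$ such that $A_t\ne A_s$ and no time strictly between them is thin.

Let $J$ be the image of $H(G_t)$ in $G_s$. It is connected, has rank at least two, and has at most $v_1(t)$ edges. If $H(G_s)\cup J$ were $H(G_s)$ with trees attached, we would have $A_t=A_s$. So Lemma~\ref{l:obs} gives
\begin{equation}\label{e:switch}
Mv_1(s)<v_2(s)\le v_1(s)+v_1(t).
\end{equation}
Since $v_1(t)\le2v_1(t+1)$ and $M>3$, this rules out $s=t+1$. Thus $t+1$ is not thin, and
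\[
v_2(t)\le2v_2(t+1)\le2Mv_1(t+1)\le2Mv_1(t).
\]
So Step 1 applies to $G_t\to G_s$.

Finally, \eqref{e:switch} gives $(1-1/M)v_2(s)\le v_1(t)=nv_1(t+T)$. By Lemma~\ref{l:vol}, the map $G_s\to G_{t+T}$ is a long arrow.
\end{proof}

Let $\phi$ be fully irreducible with $\lambda(\phi)\le n-1$. Its conjugacy class is determined by the arrows in Lemma~\ref{l:cut} and the homotopy class of a homeomorphism from the last graph to the first. There are $O(1)$ choices for the latter. By \eqref{e:short} and \eqref{e:long}, the number of such conjugacy classes is at most
\[
\exp\big(n^{r-2}\omega(n)+O(n^{r-5/2}\log^2n)\big).
\]
Take $n=\lceil e^L\rceil+1$. Then $n^{r-2}\omega(n)=e^{(r-2)L}\omega(e^L)+O(Le^{(r-3)L})$. This proves the upper bound in Theorem~\ref{A}.

Suppose now that $\phi$ is not of shift type. The target of its long arrow, if there is one, satisfies the stronger estimate of Proposition~\ref{p:sharp}. The number of long arrows with such a target is at most $\exp((r-1)n^{r-2}\log n+O(n^{r-2}))$. The same count then proves the first assertion of Theorem~\ref{B}.

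\section{The lower bound}

Let $L$ be large, and put $\Lambda=e^L$ and $\omega=\omega(\Lambda)$.

\subsection{The family}
For a constant $C=C(r)$, to be chosen in Lemma~\ref{l:tt}, put
\[
k=\Big\lfloor\frac{\omega}{1+\omega}\Big(\frac{\Lambda^{r-2}}2-C\Lambda^{r-3}\Big)\Big\rfloor,\qquad
P=\Big\lfloor\frac{k\Lambda^{r-1}}{2\omega}\Big\rfloor,\qquad
Q=\Big\lfloor\frac{k\Lambda^{r}}{2\omega}\Big\rfloor .
\]
Fix a basis $x_1,\dots,x_r$ of $F_r$. Let $\cZ$ be the set of words
\[
z=x_3^{p_1}x_2^{q_1}\cdots x_3^{p_k}x_2^{q_k},\qquad p_j,q_j\in\mathbb Z\setminus\{0\},\quad\sum|p_j|=P,\quad\sum|q_j|=Q.
\]
Then $|\cZ|=4^k\binom{P-1}{k-1}\binom{Q-1}{k-1}$. Stirling's formula gives
\[
\log\binom{P-1}{k-1}=k\log(P/k)+k+O(k^2/P+\log P),
\]
and similarly for $Q$. Since $k^2/P\to0$ and $\Lambda^{2r-1}/\omega^2=e^{2\omega}$, we obtain
\begin{equation}\label{e:Z}
\log|\cZ|=2k(1+\omega)+O(L)=\Lambda^{r-2}\omega+O(L\Lambda^{r-3}).
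\end{equation}

For $z\in\cZ$ put $w_z=x_2^{-1}zx_r$, and define
\[
\Phi_z(x_i)=x_{i+1}\quad(i<r),\qquad\Phi_z(x_r)=w_z\,x_1x_2\,w_z^{-1}.
\]
This is an automorphism because $w_z\in\langle x_2,\dots,x_r\rangle$. Let $\phi_z$ be its outer class. Full irreducibility follows from the usual homological criterion.

\begin{lem}
Each $\phi_z$ is fully irreducible.
\end{lem}

\begin{proof}
The map $B$ induced on $H_1(F_r;\mathbb Q)$ has characteristic polynomial $X^r-X-1$. Let $\rho$ be its unique positive root. A root $\xi$ with $|\xi|=\rho$ satisfies $|\xi+1|=\rho^r=|\xi|+1$, so $\xi=\rho$. Hence, for $m\ge1$, any embedding $\mathbb Q(\rho)\to\mathbb C$ that fixes $\rho^m$ also fixes $\rho$. By (F3), $\rho^m$ has degree $r$, and so $B^m$ has irreducible characteristic polynomial. A nontrivial proper free factor preserved up to conjugacy by $\phi_z^m$ would give a nonzero proper $B^m$-invariant subspace.
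\end{proof}

\subsection{Train track representatives}
Let $\Gamma$ be the graph with vertices $o,o_1,\dots,o_r$ and the following $2r$ edges:
\begin{itemize}
\item a loop $a_i$ at $o_i$, for $1\le i\le r$;
\item an edge $d_i$ from $o$ to $o_i$, for $1\le i\le r-1$;
\item an edge $b$ from $o_1$ to $o_r$.
\end{itemize}
Write $d_r$ for the path $d_1b$. Identify $\pi_1(\Gamma,o)$ with $F_r$ by $x_i=d_ia_i\bar d_i$. The word $z$ is represented by the reduced path $\zeta=\prod_{j=1}^k d_3a_3^{p_j}\bar d_3\,d_2a_2^{q_j}\bar d_2$.

Define $f_z\colon\Gamma\to\Gamma$ to fix $o$, to send $o_i$ to $o_{i+1}$ (indices mod $r$), and to act on edges by
\begin{gather*}
f_z(a_i)=a_{i+1},\qquad f_z(d_i)=d_{i+1}\qquad(1\le i\le r-1),\\
f_z(a_r)=a_1\bar d_1d_2a_2\bar d_2d_1,\qquad
f_z(b)=\bar a_2\bar d_2\,\zeta\,d_1b\,a_r\bar b .
\end{gather*}
Then $f_z(d_r)\simeq w_zd_1$ and $d_1f_z(a_r)\bar d_1\simeq x_1x_2$. So $f_z$ induces $\Phi_z$.

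\begin{lem}\label{l:tt}
Each $f_z$ is a train track map with irreducible transition matrix. If $C$ is large enough, then for all large $L$ we have $\lambda(\phi_z)\le\Lambda$ and $|f_z(E)|\le\Lambda^{2r-1}$ for every edge $E$.
\end{lem}

\begin{proof}
Let $Df_z$ send an oriented edge to the first edge of its image. At $o$ it permutes $d_1,\dots,d_{r-1}$ cyclically. At the other vertices it acts by
\begin{align*}
(a_1,\bar a_1,\bar d_1,b)&\mapsto(a_2,\bar a_2,\bar d_2,\bar a_2),\\
(a_i,\bar a_i,\bar d_i)&\mapsto(a_{i+1},\bar a_{i+1},\bar d_{i+1})\qquad(2\le i\le r-2),\\
(a_{r-1},\bar a_{r-1},\bar d_{r-1})&\mapsto(a_r,\bar a_r,\bar b),\\
(a_r,\bar a_r,\bar b)&\mapsto(a_1,\bar d_1,b).
\end{align*}
A turn is an unordered pair of distinct oriented edges with the same initial vertex. Call a turn allowed if it is not $\{\bar a_1,b\}$. This is the only turn whose edges $Df_z$ identifies, and $\bar a_1$ is not in the image of $Df_z$. So allowed turns map to allowed turns. The edge images are reduced and take only allowed turns. By induction the same holds for all iterates, so $f_z$ is a train track map.

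Write $E\to E'$ if $f_z(E)$ crosses $E'$. We have
\[
a_1\to\dots\to a_r\to a_1,\qquad a_r\to d_1\to\dots\to d_{r-1}\to b\to a_r .
\]
So the transition matrix is irreducible.

Define $D$ by $2D(1+\Lambda)=\Lambda^r-\Lambda-1$, and assign lengths
\[
\ell(a_i)=\Lambda^{i-1},\qquad\ell(d_i)=D\Lambda^{i-1},\qquad\ell(b)=D(\Lambda^{r-1}-1).
\]
The formula for $\ell(d_i)$ then holds for $i=r$ too. All these lengths lie in $[1,\Lambda^{2r-2}]$. We have $\ell(f_z(E))=\Lambda\ell(E)$ for every edge $E\ne b$; for $E=a_r$ this is the definition of $D$. For the edge $b$,
\[
\Lambda\ell(b)=\tfrac12\Lambda^{2r-1}+O(\Lambda^{2r-2}),\qquad\ell(f_z(b))=\ell(\zeta)+O(\Lambda^{2r-2}),
\]
with implied constants independent of $C$. Moreover
\[
\ell(\zeta)\le k\Lambda^{r+1}+\Lambda^2P+\Lambda Q\le k\Lambda^{r+1}\Big(1+\frac1\omega\Big)\le\tfrac12\Lambda^{2r-1}-C\Lambda^{2r-2}.
\]
So for large $C$ we have $\ell(f_z(E))\le\Lambda\ell(E)$ for all edges $E$. Both remaining claims follow.
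\end{proof}

\subsection{Separating conjugacy classes}
We show that each conjugacy class contains only $\Lambda^{O(1)}$ of the $\phi_z$. The first step is that the pair $(\phi_z,[x_1])$ determines $z$. Write $\ad(g)$ for the inner automorphism $x\mapsto gxg^{-1}$.

\begin{lem}\label{l:rigid}
Let $z,z'\in\cZ$. If $\psi\in\Out(F_r)$ satisfies $\psi\phi_z\psi^{-1}=\phi_{z'}$ and $\psi[x_1]=[x_1]$, then $z=z'$.
\end{lem}

\begin{proof}
Under both $\phi_z$ and $\phi_{z'}$, the forward orbit of $[x_1]$ begins
\[
[x_1],\dots,[x_r],\ [x_1x_2],\dots,[x_{r-1}x_r].
\]
So $\psi$ fixes all these classes. Let $\Psi$ be an automorphism representing $\psi$.

Fix $i<r$. After composing with an inner automorphism, $\Psi$ fixes $x_i$ and sends $x_{i+1}$ to $gx_{i+1}g^{-1}$. Here we may take the reduced word $g$ neither to begin with $x_i^{\pm1}$ nor to end with $x_{i+1}^{\pm1}$. The word $x_igx_{i+1}g^{-1}$ is then cyclically reduced and conjugate to $x_ix_{i+1}$, so $g=1$. Thus the original $\Psi$ agrees with some $\ad(g_i)$ on $\langle x_i,x_{i+1}\rangle$.

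Choose $\Psi$ so that $g_1=1$. Since $g_{i-1}^{-1}g_i$ centralizes $x_i$, there are integers $s_2,\dots,s_{r-1}$ with
\[
g_i=x_2^{s_2}\cdots x_i^{s_i}\qquad(2\le i\le r-1).
\]
Write $\Psi\Phi_z=\ad(y)\Phi_{z'}\Psi$. Evaluating on $x_1$ and $x_2$ shows that $y^{-1}g_2$ centralizes $x_2$ and $x_3$, so $y=g_2$. Evaluating on $x_r$ shows that $\Psi(w_z)$ and $g_2\Phi_{z'}(g_{r-1})w_{z'}$ conjugate $x_1x_2$ to the same element. Both lie in $\langle x_2,\dots,x_r\rangle$, which meets the centralizer $\langle x_1x_2\rangle$ trivially. They are therefore equal:
\[
x_2^{s_2-1}\,z\,\big(x_3^{s_3}\cdots x_{r-1}^{s_{r-1}}\big)\,x_r\,g_{r-1}^{-1}
= x_2^{s_2}\big(x_3^{s_2}\cdots x_r^{s_{r-1}}\big)\,w_{z'} .
\]
The bracket on the left is empty if $r=3$.

The word $w_{z'}$ ends with $x_r$ and has $2k+2>r$ syllables (maximal powers of one generator). It is multiplied on the left by at most $r-1$ syllables. So the reduced form of the right side ends with $x_r$. The left side is reduced as written, and $g_{r-1}$ does not involve $x_r$. Hence $g_{r-1}=1$. All the $s_i$ vanish, and the equation becomes $w_z=w_{z'}$.
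\end{proof}

The second step limits where a conjugator can send $[x_1]$. Put $K=\lceil\Lambda^{2r-1}\rceil$. Fix $z_0\in\cZ$, and write $f=f_{z_0}$ and $\phi=\phi_{z_0}$. We regard oriented cyclically reduced loops in $\Gamma$ up to cyclic permutation. Call such a loop $\gamma$ \emph{repeated} if it is not a proper power and every subpath of length $4|\gamma|$ of the periodic line $\gamma^\infty$ lies in $\cL(f)$.

\begin{lem}\label{l:repeat}
For every integer $R\ge1$, there are at most $K^{O(1)}$ repeated loops $\gamma$ with $R\le|\gamma|\le KR$. The bound is independent of $R$ and $z_0$.
\end{lem}

\begin{proof}
We first follow the classical proof that primitive substitutions have linear complexity, keeping track of constants. For any edges $E,E'$, the path $f^i(E')$ crosses $E$ for some $i\le2r$. Hence $|f^j(E)|\le|f^{i+j}(E')|\le K^{2r}|f^j(E')|$ for all $j\ge0$.

Given $m\ge2$, let $j$ be least such that $|f^j(E)|\ge m$ for all $E$. Then $|f^j(E)|\le K^{2r+1}m$ for all $E$. Every edge occurs in the image of some edge. So every path in $\cL(f)$ lies in some $f^i(E)$ with $i\ge j$, which is a concatenation of paths $f^j(E')$. A path of length $m$ in $\cL(f)$ lies within at most two consecutive such blocks. It follows that $\cL(f)$ contains $O(K^{2r+1}m)$ paths of length $m$.

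Now let $\gamma$ be repeated with $R\le|\gamma|\le2R$. Reading $\gamma^\infty$ from each of its $|\gamma|$ starting positions gives a path of length $4R$ in $\cL(f)$. By (F4), and because the loops are not proper powers, these paths are distinct for distinct loops or starting positions. Each loop thus accounts for at least $R$ paths, so there are $O(K^{2r+1})$ such loops. Cover $[R,KR]$ by $O(\log K)$ dyadic intervals to finish the proof.
\end{proof}

\begin{prop}\label{p:mult}
The set $\cZ_0=\{z\in\cZ:\phi_z\text{ is conjugate to }\phi\}$ has at most $\Lambda^{O(1)}$ elements.
\end{prop}

\begin{proof}
For $z\in\cZ_0$ choose $\theta_z$ with $\theta_z\phi_z\theta_z^{-1}=\phi$, and put $c_z=\theta_z[x_1]$. If $\phi^jc_z=c_{z'}$, then Lemma~\ref{l:rigid} applies to $\psi=\theta_{z'}^{-1}\phi^j\theta_z$ and gives $z=z'$. So the classes $c_z$ lie in distinct $\phi$-orbits.

Let $\gamma_{z,j}$ be the cyclically reduced loop in $\Gamma$ representing $\phi^jc_z$. It represents a primitive element, so it is not a proper power. By full irreducibility these loops are distinct for distinct $j$, so $|\gamma_{z,j}|\to\infty$ as $j\to\infty$. Also $|\gamma_{z,j+1}|\le K|\gamma_{z,j}|$.

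We claim that $\gamma_{z,j}$ is repeated for all large $j$. Since $Q/k\ge6$, the path $f_z(b)$ contains $a_2^6$ or its reverse. As $a_2=f_z(a_1)$, we have $(f_z^j(a_1))^6\in\cL(f_z)$ for every $j\ge1$. In the universal cover of $\Gamma$, some lifted leaf of $f_z$ therefore contains points $p$ and $g^6p$ on the axis of an element $g$ in the class $\phi_z^j[x_1]$.

Fix a lift $\Theta$ of a graph map $\Gamma\to\Gamma$ inducing $\theta_z$. It is a quasi-isometry of trees. So there is a constant $B_z$, independent of $j$, such that the image of any line lies within $B_z$ of its tightening. We have $\Theta g=g'\Theta$ for an element $g'$ in the class $\theta_z\phi_z^j[x_1]=\phi^jc_z$.

The points $\Theta(p)$ and $(g')^6\Theta(p)$ are at distance at least $6|\gamma_{z,j}|$. Both lie within $B_z$ of the axis of $g'$. By (F2), both also lie within $B_z$ of one lifted leaf of $f$. This axis and this leaf therefore share a segment of length at least $6|\gamma_{z,j}|-2B_z$. For large $j$ this is at least $5|\gamma_{z,j}|$, which proves the claim.

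The set $\cZ_0$ is finite. So for one sufficiently large $R$, every $z\in\cZ_0$ has an index $j$ such that $\gamma_{z,j}$ is repeated and $R\le|\gamma_{z,j}|\le KR$. These loops are distinct for distinct $z$. Lemma~\ref{l:repeat} gives $|\cZ_0|\le K^{O(1)}=\Lambda^{O(1)}$.
\end{proof}

The automorphisms $\phi_z$, $z\in\cZ$, are fully irreducible and satisfy $\log\lambda(\phi_z)\le L$. By Proposition~\ref{p:mult} and \eqref{e:Z},
\[
\log\N_r(L)\ge\log|\cZ|-O(L)\ge e^{(r-2)L}\,W\big(e^{(r-\frac12)L}\big)-O\big(Le^{(r-3)L}\big).
\]
Together with Section~\ref{s:upper}, this proves Theorem~\ref{A}. Dividing the first bound of Theorem~\ref{B} by this lower bound for $\N_r(L)$ gives the stated proportion, and completes the proof of Theorem~\ref{B}. \qed

\end{document}
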